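\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\is}{is}
\DeclareMathOperator{\ds}{ds}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf A short proof of a descent set refinement\\[1mm] of Wilf-equivalence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm

\noindent{\bf Abstract.}
Yan, Ge and Zhang found a bijection from $12\ldots(k-2)k(k-1)$-avoiding
permutations to $23\ldots k1$-avoiding permutations that preserves the descent
set, and so proved the case $m=1$ of a conjecture of Dokos et al. We give a short
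proof of their theorem. It uses a bijection of West and a single conjugation of
Young diagrams, and it assumes only the basic properties of row insertion. With
one further step, the same method proves the conjectured $maj$-Wilf-equivalence
for every $m$.

\noindent{\sc Key words}: pattern avoidance, descent set, $maj$-Wilf-equivalence,
row insertion.

\noindent{\sc AMS Mathematical Subject Classifications}: 05A05, 05A19.

\section{Introduction}

Let $\Sn$ be the set of permutations of $[n]=\{1,2,\ldots,n\}$. A word with
distinct letters \emph{contains} a permutation $\tau$ if one of its subsequences
is ordered in the same way as $\tau$, and it \emph{avoids} $\tau$ if none is. We
write $\Sn(\tau)$ for the set of members of $\Sn$ that avoid $\tau$. The books
\cite{Bona,Kitaev} give the background. The \emph{descent set} and the
\emph{ascent set} of $\pi=\pi_1\pi_2\ldots\pi_n$ are
\[
\D(\pi)=\{i\mid \pi_i>\pi_{i+1}\},\qquad \A(\pi)=\{i\mid \pi_i<\pi_{i+1}\},
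\]
and $maj(\pi)$ is the sum of the elements of $\D(\pi)$. The \emph{complement}
$\bar\pi$ has entries $n+1-\pi_i$. Thus $\D(\bar\pi)=\A(\pi)$, and $\pi$ avoids
$\tau$ exactly when $\bar\pi$ avoids $\bar\tau$.

Patterns $\sigma$ and $\tau$ are \emph{$maj$-Wilf-equivalent} if $maj$ has the
same distribution on $\Sn(\sigma)$ and $\Sn(\tau)$ for every $n$. Dokos, Dwyer,
Johnson, Sagan and Selsor \cite{DDJSS} conjectured several equivalences of this
kind. Bloom \cite{Bloom} proved the sporadic ones of length $4$; for other
statistics on patterns of that length, see \cite{DLZ,ZZ,ZZY}. The remaining
equivalences form an infinite family.

\begin{conjecture}[{\cite[Section 2]{DDJSS}}]\label{conj}
If $p,m\geq1$, then
\[
12\ldots p\,(p+m+1)\ldots(p+2)(p+1)\quad\mbox{and}\quad
(m+1)(m+2)\ldots(p+m+1)\,m\ldots21
\]
are $maj$-Wilf-equivalent.
\end{conjecture}

Put $J_k=12\ldots k$, $G_k=12\ldots(k-2)k(k-1)$ and $F_k=23\ldots k1$, so that
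$\bar F_k=(k-1)\ldots21k$. Yan, Ge and Zhang settled the case $m=1$ in the
following strong form.

\begin{theorem}[\cite{YGZ}]\label{main}
Let $k\geq3$. There is a bijection from $\Sn(G_k)$ to $\Sn(F_k)$ that preserves
the descent set.
\end{theorem}

As they observed, this also proves Conjecture 6.2 of Gowravaram and Jagadeesan
\cite{GJ}, which concerns the descent sets $\{t,2t,\ldots\}\cap[n-1]$. The proof
in \cite{YGZ}, the only one we know of, passes through permutations avoiding two
non-classical patterns. It iterates two transformations adapted from Backelin,
West and Xin \cite{BWX}, each defined in four cases, and a long series of lemmas
is needed to control the iterations.

Our purpose is to give a short proof. We pass through $\Sn(J_k)$ and change the
statistic instead of the pattern. The \emph{rank} of an entry is the greatest
length of an increasing subsequence ending in it. With $k\geq3$ fixed, call an
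entry \emph{low} if its rank is at most $k-2$, and \emph{high} otherwise. Set
\[
\D^*(\pi)=\{i\in\D(\pi)\mid \pi_{i+1}\mbox{ is low}\}.
\]

\begin{theorem}\label{thG}
There is a bijection $f:\Sn(G_k)\to\Sn(J_k)$ with $\D^*(f(\pi))=\D(\pi)$.
\end{theorem}

\begin{theorem}\label{thF}
There is a bijection $\Phi:\Sn(J_k)\to\Sn(\bar F_k)$ with
$\A(\Phi(\pi))=\D^*(\pi)$.
\end{theorem}

Theorem \ref{main} follows at once: the required bijection is
$\pi\mapsto\overline{\Phi(f(\pi))}$.

The map $f$ is due to West \cite{West}. B\'ona \cite{Bona2} applied it to
alternating permutations, and a variant of it is the first step in \cite{YGZ}.
The map $\Phi$ rests on a known involution on the transversals of a Young
diagram, which we construct in Lemma \ref{inv}. Its encoding by insertion and
deletion comes from Sundaram \cite{Sun} and from Chen, Deng, Du, Stanley and Yan
\cite{CDDSY}. Krattenthaler \cite{Kra} gave the involution on arbitrary diagrams
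and used it to reprove the theorem of \cite{BWX}, and such encodings were applied
to peak sets in \cite{YWZ,ZY}. What we add is the choice of diagram. The usual
choice, following \cite{BWX}, is the region southwest of the right-to-left
maxima, which are then held fixed. We take instead the region in which each
successive entry is allowed to lie. It holds the entire permutation, and its
boundary determines the descents that the involution does not control directly.

The proof of Theorem \ref{main} is complete at the end of Section \ref{secF}.
In Section \ref{secall} we go on to prove Conjecture \ref{conj}, which to our
knowledge has been open for $p,m\geq2$.

\begin{theorem}\label{thall}
For all $p,m\geq1$, the descent set has the same distribution on the two subsets
of $\Sn$ that avoid the respective patterns of Conjecture \ref{conj}.
\end{theorem}

\section{Proof of Theorem \ref{thG}}\label{secG}

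We start with an observation that will be used throughout.

\begin{lemma}\label{adj}
Let $x$ be immediately followed by $y$ in a word with distinct letters. Then
$x<y$ if and only if $y$ has greater rank than $x$. Symmetrically, $x>y$ if and
only if the longest decreasing subsequence ending in $y$ is longer than the
longest one ending in $x$.
\end{lemma}

\begin{proof}
If $x<y$, an increasing subsequence ending in $x$ can be extended by $y$. If
$x>y$, an increasing subsequence ending in $y$ does not use $x$, and it stays
increasing when $y$ is replaced by $x$.
\end{proof}

For $\pi\in\Sn$, let $\mu_i$ be the least entry of rank $k-2$ to the left of
position $i$, or $\infty$ if there is none. Then $\mu_1\geq\mu_2\geq\cdots\geq
\mu_n$, and $\pi_i$ is high if and only if $\pi_i>\mu_i$. Moreover, for $i<j$,
\begin{equation}\label{last}
\begin{aligned}
\pi_i\pi_j\mbox{ ends an occurrence of }J_k&\iff \mu_i<\pi_i<\pi_j,\\
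\pi_i\pi_j\mbox{ ends an occurrence of }G_k&\iff \mu_i<\pi_j<\pi_i.
\end{aligned}
\end{equation}
Put two permutations in the same \emph{class} if they have the same low entries
in the same positions.

\begin{lemma}\label{class}
The class of $\pi$ is obtained by permuting the high entries of $\pi$ in all ways
that give each of their positions $i$ a value greater than $\mu_i$. The ranks of
the low entries, and hence the numbers $\mu_i$, are constant on the class.
\end{lemma}

\begin{proof}
Let $\sigma$ arise from $\pi$ by permuting high entries. Suppose that, to the left
of position $i$, the two have the same low entries with the same ranks. Then they
have the same $\mu_i$. If $\pi_i$ is high, then $\sigma_i$ is high exactly when
$\sigma_i>\mu_i$. If $\pi_i$ is low, then $\sigma_i=\pi_i<\mu_i$ is low, and its
rank is unchanged because it depends only on earlier low entries. The lemma
follows by induction on $i$.
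\end{proof}

\begin{proof}[Proof of Theorem \ref{thG}]
Build a member of a given class by filling the high positions from left to right.
The values available at position $i$ are the unused high values greater than
$\mu_i$. All the values already used are greater than $\mu_i$, so the number of
available values does not depend on earlier choices. Since the class is nonempty,
we never get stuck. By \eqref{last}, the result avoids $J_k$ exactly when we
always take the largest available value, and it avoids $G_k$ exactly when we
always take the smallest. So each class has one member $\pi$ avoiding $G_k$ and
one member avoiding $J_k$. Call the latter $f(\pi)$.

By Lemmas \ref{adj} and \ref{class}, $\D^*$ is constant on each class. Also
$\D^*(\pi)=\D(\pi)$. Indeed, if $\pi_i>\pi_{i+1}$ and $\pi_{i+1}$ were high, then
$\pi_i$ could be inserted before the last entry of an increasing subsequence of
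length $k-1$ ending in $\pi_{i+1}$, producing $G_k$.
\end{proof}

\begin{example}\label{ex1}
Take $k=4$ and $\pi=2516734$, with $\D(\pi)=\{2,5\}$. The high positions are
$4,5,7$, and $(\mu_4,\mu_5,\mu_7)=(5,5,3)$. Hence $f(\pi)=2517634$. Its descent
set is $\{2,4,5\}$, and $\D^*(f(\pi))=\{2,5\}$.
\end{example}

\section{Proof of Theorem \ref{thF}}\label{secF}

All tableaux are drawn in English notation and have distinct entries, increasing
along rows and columns. For a word $w$ with distinct letters, let $P(w)$ be its
tableau under row insertion. Let $\is(w)$ and $\ds(w)$ be the greatest lengths of
an increasing and of a decreasing subsequence of $w$. We use four textbook facts;
see \cite{Sch} and \cite[Chapters 1 and 3]{Ful}.
\begin{itemize}
\item[(R1)] Given a tableau $T$ and a corner square of $T$, there is a unique pair
of a tableau and a letter whose insertion yields $T$ with that corner as the new
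square.
\item[(R2)] Deleting the largest letter of $w$ deletes it from $P(w)$ and leaves
the other entries in place.
\item[(R3)] The first row of $P(w)$ has length $\is(w)$, and the first column has
length $\ds(w)$.
\item[(R4)] Insert $x$ and then $y$ into a tableau. If $x<y$, the second new
square is strictly to the right of the first and weakly above it. If $x>y$, it is
strictly below the first and weakly to its left.
\end{itemize}
For $\pi\in\Sn$, let $\pi[i,v]$ be the subword of $\pi_1\ldots\pi_i$ formed by
the letters that are at most $v$.

\subsection{An involution on the transversals of a diagram}

For a sequence of integers $b=(b_0,\ldots,b_n)$ with
$n=b_0\geq b_1\geq\cdots\geq b_n\geq0$, let
\[
\T_b=\{\pi\in\Sn\mid \pi_i\leq b_{i-1}\mbox{ for all }i\in[n]\}.
\]
These are the transversals of the diagram with column heights
$b_0,\ldots,b_{n-1}$.

\begin{lemma}\label{inv}
There is an involution $\pi\mapsto\pi'$ on $\T_b$ such that
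\begin{itemize}
\item[\rm(a)] $\is(\pi[i,v])=\ds(\pi'[i,v])$ whenever $i\in[n]$ and
$b_i\leq v\leq b_{i-1}$;
\item[\rm(b)] if $i\in[n-1]$ and $b_i=b_{i-1}$, then $i\in\D(\pi)$ if and only if
$i\in\A(\pi')$.
\end{itemize}
\end{lemma}

\begin{proof}
Follow the boundary of the diagram from $(0,n)$ to $(n,0)$ in unit steps: for
$i=1,\ldots,n$, go east to $(i,b_{i-1})$ and then south to $(i,b_i)$, and finally
go south to $(n,0)$. Given $\pi\in\T_b$, attach the tableau $P(\pi[i,v])$ to each
point $(i,v)$ of this path. The $i$th east step inserts $\pi_i$. A south step from
$(i,v)$ deletes the largest entry $v$, by (R2). This entry is present because the
letters after $\pi_i$ are at most $b_i<v$. So the sequence of shapes starts and
ends with $\emptyset$, gains a square at each east step, and loses a square at
each south step.

Every such sequence of shapes comes from exactly one $\pi\in\T_b$, since we can
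retrace the path from the empty tableau at $(n,0)$. To undo a south step from
$(i,v)$, write $v$ in the square that was lost. To undo the $i$th east step, apply
(R1) to the square that was gained, and let $\pi_i$ be the letter expelled. At
$(i,v)$ all entries are at most $v$, so each step gives a tableau and
$\pi_i\leq b_{i-1}$. Each letter of $[n]$ is written once and expelled once, so
$\pi\in\T_b$.

Define $\pi'$ by conjugating every shape in the sequence of $\pi$. Then (a)
follows from (R3). If $b_i=b_{i-1}$, the $i$th and $(i+1)$st east steps are
consecutive. Conjugation interchanges the two alternatives in (R4), which gives
(b).
\end{proof}

\subsection{The map $\Phi$ from $\Sn(J_k)$ to $\Sn(\bar F_k)$}

For $\pi,\sigma\in\Sn$ and $0\leq i\leq n$, define
\[
b_i(\pi)=\max\{v\leq n\mid \is(\pi[i,v])\leq k-2\},\qquad
c_i(\sigma)=\max\{v\leq n\mid \ds(\sigma[i,v])\leq k-2\}.
\]
The sequences $b(\pi)$ and $c(\sigma)$ start at $n$ and weakly decrease. We have
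$\pi_i>b_{i-1}(\pi)$ exactly when $\pi_i$ ends an occurrence of $J_k$, and
$\sigma_i>c_{i-1}(\sigma)$ exactly when $\sigma_i$ ends an occurrence of
$\bar F_k$. Hence we have disjoint unions
\[
\Sn(J_k)=\bigcup_b\,\{\pi\in\T_b\mid b(\pi)=b\},\qquad
\Sn(\bar F_k)=\bigcup_b\,\{\sigma\in\T_b\mid c(\sigma)=b\}.
\]

\begin{proof}[Proof of Theorem \ref{thF}]
Fix $b$. Since $b_i(\pi)\leq b_{i-1}(\pi)$, induction on $i$ shows that
$b(\pi)=b$ if and only if, for every $i\in[n]$,
\[
\is(\pi[i,b_i])\leq k-2\qquad\mbox{and}\qquad
\is(\pi[i,v])\geq k-1\quad\mbox{for }b_i<v\leq b_{i-1}.
\]
The same conditions with $\ds$ in place of $\is$ characterize $c(\sigma)=b$. By
Lemma \ref{inv}(a), a permutation $\pi\in\T_b$ therefore has $b(\pi)=b$ if and
only if $c(\pi')=b$. So we obtain a bijection $\Phi:\Sn(J_k)\to\Sn(\bar F_k)$ by
setting $\Phi(\pi)=\pi'$, the involution being taken on $\T_{b(\pi)}$. It
satisfies
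\begin{equation}\label{same}
c(\Phi(\pi))=b(\pi).
\end{equation}

Now let $\sigma=\Phi(\pi)$ and $b=b(\pi)=c(\sigma)$. Call $i$ a \emph{drop} if
$b_i<b_{i-1}$. The word $\pi[i,b_{i-1}]$ is $\pi[i-1,b_{i-1}]$ followed by
$\pi_i$, and likewise for $\sigma$. Hence
\begin{equation}\label{drop}
\begin{aligned}
i\mbox{ is a drop}&\iff\pi_i\mbox{ is high}\\
&\iff\sigma_i\mbox{ ends a decreasing subsequence of length $k-1$ in }
\sigma[i,b_{i-1}].
\end{aligned}
\end{equation}
We show that each $i\in[n-1]$ lies in $\D^*(\pi)$ if and only if it lies in
$\A(\sigma)$.

\noindent{\em Case 1: $i$ is not a drop.} Then $\pi_i$ is low. By Lemma
\ref{adj}, if $i\in\D(\pi)$ then $\pi_{i+1}$ is low too. Thus $i\in\D^*(\pi)$ if
and only if $i\in\D(\pi)$, and Lemma \ref{inv}(b) applies.

\noindent{\em Case 2: $i$ is a drop.} Then $\pi_i$ is high. By Lemma \ref{adj},
$i\in\D^*(\pi)$ if and only if $\pi_{i+1}$ is low, that is, if and only if $i+1$
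is not a drop.

On the other side, $\sigma[i,b_i+1]$ has a decreasing subsequence of length
$k-1$, which must end in $\sigma_i$ because $b_i+1\leq b_{i-1}$. Removing its
first letter leaves a decreasing subsequence of $\sigma[i,b_i]$ of length
$k-2\geq1$ that ends in $\sigma_i$, and $\sigma[i,b_i]$ has no longer one. The
word $\sigma[i+1,b_i]$ ends with $\sigma_i\sigma_{i+1}$. Applying Lemma \ref{adj}
to this word and using \eqref{drop}, we see that $i+1$ is a drop if and only if
$\sigma_i>\sigma_{i+1}$. So $i\in\A(\sigma)$ if and only if $i+1$ is not a drop,
as required.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{example}
We continue Example \ref{ex1}. For $k=4$ and $\pi=2517634$ we have
$b(\pi)=(7,7,7,7,6,5,5,3)$, and the shapes along the boundary are
\[
\emptyset,\ 1,\ 2,\ 21,\ 31,\ 21,\ 31,\ 21,\ 22,\ 32,\ 31,\ 21,\ 11,\ 1,\
\emptyset.
\]
Their conjugates are the shapes of $\Phi(\pi)=7465132$. Taking the complement, we
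find that $2516734\in\mathcal S_7(1243)$ is sent to
$1423756\in\mathcal S_7(2341)$. Both have descent set $\{2,5\}$.
\end{example}

\section{Proof of Theorem \ref{thall}}\label{secall}

Put $k=p+2$. Write $\alpha\oplus\beta$ for the pattern made of a copy of $\alpha$
followed by a copy of $\beta$ on larger values. The first pattern of Conjecture
\ref{conj} is $G=J_{k-2}\oplus\bar J_{m+1}$, and the complement of the second is
$\bar F=\bar J_{k-1}\oplus J_m$. We compare both with
\[
J=J_{k+m-1}=J_{k-2}\oplus J_{m+1}=J_{k-1}\oplus J_m.
\]
Call a high entry \emph{middle} if its rank is $k-1$, and \emph{upper} otherwise.
For $\pi\in\Sn$, the following table says whether $i\in[n-1]$ belongs to a set
$X(\pi)$.
\[
\begin{array}{l|ccc}
 &\pi_{i+1}\mbox{ low}&\pi_{i+1}\mbox{ middle}&\pi_{i+1}\mbox{ upper}\\ \hline
\pi_i\mbox{ low}&\mbox{iff }\pi_i>\pi_{i+1}&\mbox{no}&\mbox{\bf no}\\
\pi_i\mbox{ middle}&\mbox{yes}&\mbox{no}&\mbox{yes}\\
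\pi_i\mbox{ upper}&\mbox{\bf yes}&\mbox{no}&\mbox{iff }\pi_i<\pi_{i+1}
\end{array}
\]
Define $Y(\pi)$ by the same table with the two bold answers interchanged.

\begin{lemma}\label{lemX}
The distribution of $\D$ on $\Sn(G)$ equals that of $X$ on $\Sn(J)$.
\end{lemma}

\begin{proof}
As in \cite{BWX}, we fix part of the permutation and act on the rest. Take a
class in the sense of Section \ref{secG}, with high positions $i_1>\cdots>i_h$ and
high values $y_1>\cdots>y_h$. Let $b_{j-1}$ be the number of high values greater
than $\mu_{i_j}$, and let $b_h=0$. Then $h=b_0\geq\cdots\geq b_h$. By Lemma
\ref{class}, the rule $\pi_{i_j}=y_{w_j}$ identifies the members $\pi$ of the class
with the permutations $w\in\T_b\subseteq\mathcal S_h$.

The word $w[j,b_{j-1}]$ records the entries of $\pi$ that exceed $\mu_{i_j}$ and
lie weakly to the right of position $i_j$, with both positions and values
reversed. So, for a monotone pattern $\beta$, the permutation $\pi$ contains
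$J_{k-2}\oplus\beta$ if and only if some $w[j,b_{j-1}]$ contains $\beta$. By Lemma
\ref{inv}(a), the involution matches the members of the class that avoid $G$ with
those that avoid $J$.

If $i_{j+1}=i_j-1$, then $\mu_{i_{j+1}}=\mu_{i_j}$ and so $b_j=b_{j-1}$. By Lemma
\ref{inv}(b), the involution therefore interchanges ascents and descents between
adjacent high entries. By Lemmas \ref{adj} and \ref{class}, it preserves all other
ascents and descents. In view of Lemma \ref{adj}, this is the rule that defines
$X$.
\end{proof}

\begin{lemma}\label{lemY}
The distribution of $\A$ on $\Sn(\bar F)$ equals that of $Y$ on $\Sn(J)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be $J_{k-1}$ or $\bar J_{k-1}$. For a word $u$, let $t_\alpha(u)$ be
the least possible maximum of an occurrence of $\alpha$ in $u$, or $\infty$ if
there is no occurrence. Call an entry of a permutation \emph{$\alpha$-outer} if it
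exceeds $t_\alpha$ of the prefix before it, and \emph{$\alpha$-inner} otherwise. A
permutation avoids $\alpha\oplus J_m$ exactly when its $\alpha$-outer entries avoid
$J_m$. The $J_{k-1}$-outer entries are the upper entries.

If $x>t_\alpha(u)$, then $t_\alpha(uxw)=t_\alpha(uw)$ for every word $w$. By
induction on the position, a subword $z$ of a permutation is thus its
$\alpha$-inner subword if and only if $z$ avoids $\alpha\oplus1$ and every other
entry exceeds $t_\alpha$ of the part of $z$ to its left.

Given $\pi\in\Sn$ with $J_{k-1}$-inner subword $z$, form $\sigma$ by replacing $z$
with $\Phi(z)$, computed on the same letters. By \eqref{same}, the value of
$t_{J_{k-1}}$ on each prefix of $z$ equals that of $t_{\bar J_{k-1}}$ on the
corresponding prefix of $\Phi(z)$. So the $\bar J_{k-1}$-outer entries of $\sigma$
are precisely the upper entries of $\pi$, and the construction is inverted by
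using $\Phi^{-1}$. It therefore maps $\Sn(J)$ bijectively onto $\Sn(\bar F)$.

It remains to check that $\A(\sigma)=Y(\pi)$. For two adjacent inner entries this
is Theorem \ref{thF}, because the letters of $z$ have the same ranks in $z$ as in
$\pi$. Two adjacent outer entries are unchanged. Finally, an entry that is adjacent
to an outer entry and larger than it is itself outer. So in $\sigma$ an inner entry
followed by an outer one is an ascent, and an outer entry followed by an inner one
is a descent. All of this agrees with the table for $Y$.
\end{proof}

The last step is a form of Stanley's theorem \cite{Sta} on the descent sets of
shuffles, and we include the argument.

\begin{lemma}\label{lemXY}
The statistics $X$ and $Y$ have the same distribution on $\Sn(J)$.
\end{lemma}

\begin{proof}
Interchanging a low entry $x$ and an adjacent upper entry $y$ changes no rank.
Indeed, $x<y$ by Lemma \ref{adj}, so $y$ does not affect the rank of $x$. The entry
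$y$ is preceded by a smaller entry of rank at least $k-1$, so $x$ does not affect
the rank of $y$. Every other entry keeps its set of predecessors.

The middle entries cut a permutation into segments, each a shuffle of a word of low
entries with a word of upper entries. By the previous paragraph, $\Sn(J)$ splits
into families in which the segments run independently through all such shuffles.
For an index $i$ such that $\pi_i$ or $\pi_{i+1}$ is middle, membership in $X$ and
in $Y$ is the same, and is constant on a family. So it suffices to treat one
segment, with low word $u$ and upper word $w$.

Order the letters of $u$ in the usual way and those of $w$ in reverse. On the
segment, $X$ is the descent set when all letters of $u$ are declared smaller than
all letters of $w$, and $Y$ is the descent set when they are declared larger. Let a
set $S$ of indices cut the segment into blocks of lengths $\ell_1,\ldots,\ell_s$.
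Two increasing words have exactly one increasing shuffle. So, under either order,
the shuffles with descent set contained in $S$ correspond to the factorizations
$u=u^1\cdots u^s$ and $w=w^1\cdots w^s$ into increasing, possibly empty, words with
$|u^j|+|w^j|=\ell_j$ for all $j$. These factorizations are the same for the two
orders, and inclusion--exclusion over $S$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thall}]
By Lemmas \ref{lemX}, \ref{lemY} and \ref{lemXY}, the distribution of $\D$ on
$\Sn(G)$ equals that of $\A$ on $\Sn(\bar F)$. Now take complements.
\end{proof}

\end{document}
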